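\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lc}{\mathbf{L}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\dimH}{\dim_{\mathcal H}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{Dimension of the $\SLE$ light cone\\ via the reverse Loewner flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
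\maketitle

\begin{abstract}
We give a short proof of Miller's formula for the Hausdorff dimension of the $\SLE_\kappa$ light cone, for all $\kappa\in(0,4)$, all opening angles $\theta\in[0,\pi]$, and all piecewise constant boundary data.

We first treat the $\SLE_\kappa(\rho)$ process whose range is a light cone. One family of martingales for its reverse Loewner flow gives both bounds. The lower bound requires only one-point estimates, because Koebe's theorem cancels the factor that correlates two points. The same argument gives the dimension of ordinary $\SLE_\kappa$ for $\kappa<8$.

Finally, a compactness argument shows that the dimension of a light cone does not depend on the boundary data.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $h$ be a Gaussian free field (GFF) on the upper half-plane $\h$, fix $\kappa\in(0,4)$, and put $\chi=\frac2{\sqrt\kappa}-\frac{\sqrt\kappa}2$. Imaginary geometry \cite{MS16,MS17} associates with a starting point and an angle a flow line of the formal vector field $e^{ih/\chi}$, which is a curve of $\SLE_\kappa$ type. Given $\theta\in[0,\pi]$, start at the origin and follow flow lines, changing the angle at will within $[-\frac\theta2,\frac\theta2]$. The closure of the set that can be reached is the $\SLE_\kappa$ {\bf light cone} $\lc(\theta)$. Its Hausdorff dimension was found by Miller \cite{Mil18}, and we give a shorter proof of his result. Set
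\[
d(\kappa,\theta)=\frac{(\kappa(1-\bar\theta)+4\bar\theta)(\kappa+8+(\kappa-4)\bar\theta)}{8\kappa},\qquad \bar\theta=\frac\theta\pi .
\]

\begin{theorem}\label{thm:main}
Fix $\kappa\in(0,4)$ and $\theta\in[0,\pi]$. Let the boundary data of $h$ be piecewise constant with finitely many jumps, and such that $\lc(\theta)$ is almost surely non-empty. Then $\dimH(\lc(\theta))=d(\kappa,\theta)\wedge2$ almost surely.
\end{theorem}

The value $2$ is reached at the {\bf critical angle} $\theta_c=\pi\kappa/(4-\kappa)$. For $0<\theta<\theta_c\wedge\pi$ and one particular choice of boundary data, Miller and Sheffield \cite{MS19} showed that the light cone issued from $\R_-$ is the range of an $\SLE_\kappa(\rho)$ process with
\begin{equation}\label{eq:rho}
\rho=-2-\tfrac12(4-\kappa)\bar\theta .
\end{equation}
In \cite{Mil18} this identity is used to pass from Theorem~\ref{thm:main} to the dimension of these curves. We go in the opposite direction and begin with the curves.

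\begin{theorem}\label{thm:curve}
Almost surely, $\dimH(\eta([0,t]))=d$ for all $t>0$ in each of the following cases.
\begin{enumerate}[(i)]
\item $\eta$ is an $\SLE_\kappa$ with $\kappa\in(0,8)$, and $d=1+\frac\kappa8$.
\item $\eta$ is an $\SLE_\kappa(\rho)$ with $\kappa\in(0,4)$ and $(\frac\kappa2-4)\vee(-2-\frac\kappa2)<\rho<-2$, and
\[ d=\frac{(\kappa-2(2+\rho))(\kappa+2(6+\rho))}{8\kappa}. \]
\end{enumerate}
\end{theorem}

Case (i) is due to Rohde and Schramm \cite{RS05} (upper bound) and Beffara \cite{Bef08} (lower bound), and case (ii) is \cite[Theorem~1.2]{Mil18}. We prove the two cases together and do not use these results.

The proof in \cite{Mil18} obtains a one-point estimate by combining derivative moments for a counterflow line with a non-intersection exponent for two flow lines. Its lower bound then requires a multi-scale construction of ``perfect points'' and a two-point estimate based on Radon--Nikodym derivatives. We need none of these steps. In exchange, we use the identity of \cite{MS19}, which equates two random sets and involves no exponent.

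Here is the idea. At the inverse local times of the Bessel process that drives $\eta$, the inverse Loewner maps $F_u$ have independent stationary increments under composition, and the time-reversed driving process has an explicit martingale. This gives the moments of $|F_u'(i\epsilon)|$, and hence the upper bound. For the lower bound we place a mass proportional to $|F_u'(i\epsilon)|^q$ at the point $F_u(i\epsilon)$. If $s<u$, then $F_u(i\epsilon)=F_s(w)$ for a point $w$ that is independent of $F_s$, and the mass at time $u$ depends on $F_s$ through the factor $|F_s'(w)|^q$. By Koebe's theorem, the distance from $F_s(w)$ to $F_s(i\epsilon)$ is at least a constant times $\im(w)|F_s'(w)|$. So the factor cancels in the $q$-energy, which is then bounded by a product of two first moments.

Several ingredients come from earlier work. The reverse flow martingale for ordinary $\SLE$ is from \cite{RS05}. The closest precedent for our lower bound is Lawler's proof of case (i) \cite{Law07}, from which we take the derivative weights and the use of Girsanov's theorem. That proof keeps track of the size of the derivative on all scales, and the cancellation above makes this unnecessary. Our martingale is the exponential of the one behind the reverse $\SLE$/GFF coupling of Sheffield \cite{She16}. Reversing a driving Bessel process at an inverse local time is familiar from \cite{DMS21}, and Kavvadias and Miller \cite{KM24} develop the corresponding quantum gravity theory for the curves of case (ii). Covering a curve by means of derivatives above the tip goes back to \cite{RS05,JVL11}, and the use of space-filling $\SLE$ as a source of compactness goes back to \cite{MS17,MS19}.

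We write $X\lesssim X'$ if $X\le CX'$ for a constant $C$ that does not depend on the small scale under consideration, and $X\asymp X'$ if also $X'\lesssim X$.

\subsection*{Outline}
Section~\ref{sec:prelim} states the results that we quote. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two bounds in Theorem~\ref{thm:curve}, and make no use of the GFF. Section~\ref{sec:data} shows that the boundary data is irrelevant and deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{$\SLE_\kappa(\rho)$ processes}

Let $B$ be a standard Brownian motion with filtration $(\CF_t)$. We describe both cases of Theorem~\ref{thm:curve} by a process $\xi\ge0$, a clock $\ell$, and constants $b,\alpha,r_0$.
\begin{enumerate}[(i)]
\item Let $\xi\equiv0$, $\ell_t=t$, $b=1$, $\alpha=2$ and $r_0=1$.
\item Put $\delta=1+2(\rho+2)/\kappa\in(0,1)$. Let $\xi/\sqrt\kappa$ be the Bessel process of dimension $\delta$ started from $0$ and driven by $B$, so that $d\xi^2=2\sqrt\kappa\,\xi\,dB+\kappa\delta\,dt$. Let $\ell$ be its local time at $0$. Put $\alpha=r_0=2-\delta$ and $b=-\frac12(\rho+2)=\frac\kappa4(\alpha-1)\in(0,1)$.
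\end{enumerate}
In both cases set
\begin{equation}\label{eq:driver}
V=(\sqrt\kappa B-\xi)/b,\qquad W=V-\xi .
\end{equation}
In case (i), $W=\sqrt\kappa B$. In case (ii), $V_t$ is the principal value of $\int_0^t2\,ds/\xi_s$, so $W$ is the usual driving function of $\SLE_\kappa(\rho)$ \cite[Section~2.1]{MS19}. In particular $dV=2\,dt/\xi$ while $\xi>0$.

Let $(g_t)$ be the chordal Loewner chain driven by $W$, and put $f_t(z)=g_t^{-1}(z+W_t)$. The chain is generated by a continuous curve $\eta$, by \cite{RS05} and \cite[Theorem~1.1]{MS19}, and $\eta(t)=\lim_{y\downarrow0}f_t(iy)$.

We use the following standard properties \cite[Chapters~XI and~XII]{RY99}. The evolution of $\xi$ and of the increments of $V$ and $\ell$ after a stopping time depends on the past only through the current value of $\xi$. When time is scaled by $c^2$, the processes $\xi$ and $V$ scale by $c$ and $\ell$ scales by $c^\alpha$; thus $\E[\ell_t]=Ct^{\alpha/2}$ with $0<C<\infty$. The measure $d\ell$ is carried by the zeros of $\xi$, and in case (ii) these have Lebesgue measure zero. Finally, with $T_u=\inf\{t:\ell_t>u\}$ and $u$ fixed,
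\begin{equation}\label{eq:reversal}
(\xi_{T_u-t},\,V_{T_u}-V_{T_u-t})_{t\le T_u}\ \overset{d}{=}\ (\xi_t,V_t)_{t\le T_u}.
\end{equation}
In case (i) this is the reversibility of Brownian motion. In case (ii), the excursions of $\xi$ form a Poisson process, and an excursion of given length is a Bessel bridge, which is reversible \cite{PY82}. This gives \eqref{eq:reversal} for $\xi$. It extends to $V$ because the increment of $V$ over a time interval is a function of the occupation measure of $\xi$ on that interval \cite[Chapter~XI, Exercise~1.26]{RY99}.

\subsection{Estimates for conformal maps}

Let $F\colon\h\to\h$ be injective and holomorphic, and let $w\in\h$. The hyperbolic derivative
\[ F^\#(w)=\frac{\im(w)\,|F'(w)|}{\im F(w)} \]
obeys the chain rule, and $F^\#\le1$ by the Schwarz lemma. We use Koebe's theorems \cite[Chapter~3]{Law05} in two forms. First, for $s\le\im w$,
\begin{equation}\label{eq:koebe}
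F(B(w,s))\supseteq B\big(F(w),\tfrac s4|F'(w)|\big),\qquad \operatorname{dist}(F(w),\partial F(\h))\le4\im(w)|F'(w)| .
\end{equation}
Second, if $w'$ is within bounded hyperbolic distance of $w$, then
\begin{equation}\label{eq:distortion}
|F'(w')|\asymp|F'(w)|,\quad \im F(w')\asymp\im F(w),\quad |F(w')-F(w)|\lesssim\im(w)|F'(w)| .
\end{equation}

\subsection{Imaginary geometry review}

This subsection is used only in Section~\ref{sec:data}. Put $\lambda=\pi/\sqrt\kappa$. A {\bf $\phi$-line} is a flow line with angle $\phi$, that is, a flow line of $h+\phi\chi$, stopped at its continuation threshold. Adding a constant to $h$ shifts all angles, so we take the range of angles to be $[0,\theta]$.

We use the precise definition of the light cone from \cite{MS19}. Let $\CA=(\Q\cap[0,\theta])\cup\{\theta\}$. An {\bf admissible path} is a concatenation of finitely many flow lines with angles in $\CA$, each launched from the tip of the previous one at a positive rational capacity time. The light cone from a countable set of points is the closure of the union of the admissible paths started from them. It is non-empty when one of these paths is not stopped at time zero. We need the following facts.

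\begin{enumerate}[({I}1)]
\item \emph{Locality} (\cite[Theorems~1.1--1.3, Section~3]{MS16}, \cite[Theorems~1.1, 1.2, Section~2]{MS17}). Flow lines from boundary or interior points are continuous curves. Until it leaves an open set $U$, a flow line is determined by $h|_U$ modulo $2\pi\chi$. If $U$ is a disc with $\overline U\subseteq\h$, the law of $h|_U$ modulo $2\pi\chi$ is absolutely continuous with respect to the corresponding law for the whole-plane GFF. Near a boundary point, GFFs with the same boundary data there have equivalent laws and trivial germ $\sigma$-field. The part of a flow line inside the domain is a countable union of conformal images of curves whose laws are absolutely continuous with respect to initial segments of $\SLE_\kappa$.

\item \emph{Interaction} (\cite[Theorem~1.5]{MS16}, \cite[Theorem~1.7, Section~3]{MS17}). When one flow line hits another, the heights determine an angle difference, which is congruent modulo $2\pi$ to the difference of their angles. They merge if it is $0$. The first crosses the second if it arrives from the right and its angle is larger by an amount in $(0,\pi)$, or if it arrives from the left and its angle is smaller by such an amount. Otherwise it does not cross. A line from an interior point has positive probability of hitting a given boundary interval with any prescribed merging or crossing angle difference, while staying in a prescribed tube. Lines from a common point do not cross, and they touch arbitrarily near that point if their angles differ by less than $\theta_c$.

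\item \emph{Markov property} (\cite[Sections~6 and~7]{MS16}, \cite[Theorem~1.11, Section~3]{MS17}). Given finitely many stopped flow lines, $h$ consists of independent GFFs in the complementary components. After a change of coordinates $h\mapsto h\circ\varphi-\chi\arg\varphi'$ to $\h$, the boundary data is constant along each side of a line. A further line that enters a component at a stopping time continues as a flow line of the field there. In particular, consider a $0$-line and a $\theta$-line from a common point. Call a component a {\bf bubble} if it is bounded by an arc of the left side of the former and an arc of the right side of the latter. With its first and last points sent to $0$ and $\infty$, a bubble has boundary data
\begin{equation}\label{eq:bubble}
\lambda-\theta\chi\ \text{ on }\R_-,\qquad -\lambda\ \text{ on }\R_+ .
\end{equation}

\item \emph{Space-filling $\SLE$} (\cite[Theorem~1.16]{MS17}, \cite[Section~1.4.1]{DMS21}). For the whole-plane GFF and each angle $\phi$ there is a continuous surjection $\eta'\colon\R\to\C$, tending to $\infty$ at both ends, with the following property. Each rational point $u$ is visited at a single time $t(u)$, these times are dense, and $\eta'([t(u),\infty))$ is the closed region that lies to the left of the $\phi$-line and to the right of the $(\phi+\pi)$-line from $u$.

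\item \emph{Two special light cones.} Let $0<\theta<\theta_c\wedge\pi$ and let $\rho$ be given by \eqref{eq:rho}. For boundary data $-\lambda$ on $\R_-$ and $\lambda(1+\rho)$ on $\R_+$, the light cone from a countable dense subset of $\R_-$ is the range of an $\SLE_\kappa(\rho)$ \cite[Theorem~1.2]{MS19}. For $\theta=\pi$, $\kappa\in(2,4)$ and suitable boundary data, the light cone from $0$ is the range of an $\SLE_{16/\kappa}$ \cite[Theorem~1.4]{MS16}.
\end{enumerate}

\section{Upper bound}\label{sec:upper}

In this section and the next, $\eta$ is as in Theorem~\ref{thm:curve}. For $r>0$ define
\begin{equation}\label{eq:exponents}
q=q(r)=\Big(1+\frac\kappa4\Big)r-\frac\kappa8r^2,\qquad \zeta=\zeta(r)=\Big(1+\frac\kappa4+b\Big)r-\frac\kappa4r^2 .
\end{equation}
Then $d=q(r_0)$ and $\zeta(r)-\alpha=\frac\kappa4(r-r_0)(r_1-r)$, where $r_1=8/\kappa$ in case (i) and $r_1=4/\kappa$ in case (ii). The hypotheses of the theorem give $r_1>r_0$. Hence $\zeta(r_0)=\alpha$, and $\zeta'>0$ on $[0,r_0]$. We use $r$ slightly above $r_0$ for the upper bound and $r$ below $r_0$ for the lower bound.

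\begin{proposition}\label{prop:upper}
Almost surely, $\dimH(\eta([0,\infty)))\le d$.
\end{proposition}

We find the martingale in Section~\ref{subsec:mart} and build a cover from it in Section~\ref{subsec:cover}.

\subsection{Derivative estimate}\label{subsec:mart}

Put $\widehat W=-V-\xi$, and let $\psi_t$ solve the reverse Loewner equation $\partial_t\psi_t=-2/(\psi_t-\widehat W_t)$ with $\psi_0(z)=z$. Fix $\epsilon>0$ and define
\[
Z_t=\psi_t(i\epsilon)-\widehat W_t,\quad O_t=Z_t-\xi_t,\quad Y_t=\im Z_t,\quad S_t=\frac{Y_t}{|Z_t|},\quad H_t=\psi_t^\#(i\epsilon).
\]
The equation gives $d\log|\psi_t'(i\epsilon)|=\re(2/Z^2)\,dt$, and so
\begin{equation}\label{eq:YH}
d\log Y=\frac{2\,dt}{|Z|^2},\qquad d\log H=-2S^2\,d\log Y .
\end{equation}
In particular $Y$ increases and $H$ decreases.

To relate this to $\eta$, write $F_u=f_{T_u}$, and $F_{s,u}=F_s^{-1}\circ F_u$ for $s\le u$. The map $F_{s,u}$ is the centered reverse flow driven by $W_{T_u-t}-W_{T_u}$, run for time $T_u-T_s$. By \eqref{eq:reversal} and the Markov property, this driving function is independent of $\CF_{T_s}$ and has the law of $\widehat W$ stopped at $T_{u-s}$. Consequently
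\begin{equation}\label{eq:law}
\big(F_{s,u}(i\epsilon),F_{s,u}^\#(i\epsilon)\big)\overset d=\big(Z_{T_{u-s}},H_{T_{u-s}}\big).
\end{equation}

The last process that we need is
\[ K=\log\frac{|Z|}{Y}-(1-b)\log\frac{|O|}{Y}. \]
Since $|O|\ge Y$, we always have $e^K\le1/S$. At a zero of $\xi$ we have $O=Z$, and hence $K\ge0$.

\begin{lemma}\label{lem:mart}
We have
\begin{equation}\label{eq:dK}
\begin{gathered}
dK=\sqrt\kappa\re(1/Z)\,dB-\big[(1+\tfrac\kappa4)(1-2S^2)+b\big]\,d\log Y,\\
d\langle K\rangle=\tfrac\kappa2(1-S^2)\,d\log Y .
\end{gathered}
\end{equation}
For each $r>0$, the process $M=H^q(Y/\epsilon)^\zeta e^{rK}$ is a martingale with $M_0=1$. If $\zeta\ge0$, $a>0$, and $\sigma$ is a stopping time with $\xi_\sigma=0$ on $\{\sigma<\infty\}$, then
\begin{equation}\label{eq:moment}
\E[H_\sigma^q;\ \sigma<\infty,\ Y_\sigma\ge a]\le(\epsilon/a)^\zeta .
\end{equation}
\end{lemma}

\begin{proof}
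We claim that $N=\log Z-(1-b)\log O$ satisfies
\begin{equation}\label{eq:dN}
dN=\frac{\sqrt\kappa}{Z}\,dB-\frac{2+\kappa/2}{Z^2}\,dt .
\end{equation}
In case (i) this is It\^o's formula. In case (ii), while $\xi>0$,
\begin{equation}\label{eq:dO}
dZ=\sqrt\kappa\,dB+\Big(\frac{2(1-b)}{\xi}-\frac2Z\Big)dt,\qquad d\log O=\frac{2\,dt}{Z\xi}.
\end{equation}
The terms containing $1/\xi$ cancel in $dN$, which gives \eqref{eq:dN} away from the zeros of $\xi$.

To see that the zeros contribute nothing, note that $\Xi=b\psi(i\epsilon)+\sqrt\kappa B$ is an It\^o process, and that $bZ=\Xi-(1-b)\xi$ and $bO=\Xi-\xi$ by \eqref{eq:driver}. So $N=G(\Xi,\xi)$ for a smooth function $G$ on $\h\times\R$ with $\partial_2G(\cdot,0)=0$. The It\^o process $\xi^{(n)}=(\xi^2+1/n)^{1/2}$ has diffusion coefficient at most $\sqrt\kappa$ and drift $O(1/\xi^{(n)})$. In It\^o's formula for $G(\Xi,\xi^{(n)})$ this drift is multiplied by $\partial_2G=O(\xi^{(n)})$. All the coefficients are therefore locally bounded, uniformly in $n$. They converge to those of \eqref{eq:dN} whenever $\xi>0$, which is at almost every time. Dominated convergence proves the claim.

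Since $K=\re N-b\log Y$, \eqref{eq:dK} follows from \eqref{eq:YH} and \eqref{eq:dN}. With the exponents \eqref{eq:exponents}, the drift of $\log M$ equals $-\frac12r^2\,d\langle K\rangle$, as one checks by comparing the constant terms and the coefficients of $S^2$. Thus $dM=r\sqrt\kappa\re(1/Z)M\,dB$, and $M$ is a martingale because $|1/Z|\le1/\epsilon$. Finally, \eqref{eq:moment} follows from optional stopping and $K_\sigma\ge0$.
\end{proof}

\subsection{Proof of the upper bound}\label{subsec:cover}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix $r\in(r_0,r_1)$, so that $\zeta>\alpha$, and fix $R>1$. Write $\Delta_t(y)=y|f_t'(iy)|$. By \eqref{eq:law} and \eqref{eq:moment} with $\epsilon=y$,
\begin{equation}\label{eq:onepoint}
\E\big[\Delta_{T_u}(y)^q;\ R^{-1}\le\im F_u(iy)\le R\big]\le R^{q+\zeta}y^\zeta .
\end{equation}

For $y=2^{-n}$ we define a grid of stopping times. Let $t_0=0$. Let $t_k'$ be the first time $t>t_k$ at which $t-t_k=y^2$ or $|W_t-W_{t_k}|=y$, and let $t_{k+1}$ be the first zero of $\xi$ in $[t_k',\infty)$. Every zero of $\xi$ lies in some $[t_k,t_k']$. For $t$ in this interval, the reverse Loewner equation shows that $\varphi=f_{t_k}^{-1}\circ f_t$ satisfies $|\varphi(iy)-iy|\le3y$, $\im\varphi(iy)\ge y$ and $|\varphi'(iy)|\asymp1$. Put $z_{n,k}=f_{t_k}(iy)$ and $\Delta_{n,k}=\Delta_{t_k}(y)$. By \eqref{eq:distortion},
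\begin{equation}\label{eq:grid}
\Delta_t(y)\asymp\Delta_{n,k},\qquad \im f_t(iy)\asymp\im z_{n,k},\qquad|f_t(iy)-z_{n,k}|\lesssim\Delta_{n,k}.
\end{equation}

Call $(n,k)$ \emph{regular} if $\ell_{t_k}\le R$ and $R^{-1}\le\im z_{n,k}\le R$. By the Markov property and scaling, the conditional mean of $(\ell_{t_k'}-\ell_{t_k})\wedge y^\alpha$ given $\CF_{t_k}$ is a positive constant times $y^\alpha$. Therefore \eqref{eq:grid} and \eqref{eq:onepoint} give, for a constant $R'$,
\[
y^\alpha\,\E\sum_{k:\,(n,k)\text{ regular}}\Delta_{n,k}^q\lesssim\int_0^{R+1}\E\big[\Delta_{T_u}(y)^q;\ 1/R'\le\im F_u(iy)\le R'\big]\,du\lesssim y^\zeta .
\]
With $c=(\zeta-\alpha)/(2q)>0$ it follows that, almost surely for every $R$,
\begin{equation}\label{eq:sum}
\sum_{(n,k)\text{ regular}}(2^{cn}\Delta_{n,k})^q<\infty .
\end{equation}

Let $t$ be a zero of $\xi$ with $\eta(t)\in\h$, and choose $k(n)$ so that $t$ lies in the $k(n)$th interval of the $n$th grid. If $R$ is large enough, then $(n,k(n))$ is regular for all large $n$. So $2^{cn}\Delta_{n,k(n)}\to0$, and there are infinitely many $n$ at which this sequence is at least as large as all its later terms. For such $n$, \eqref{eq:distortion} and \eqref{eq:grid} yield
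\[ |\eta(t)-z_{n,k(n)}|\lesssim\sum_{j\ge n}\Delta_{j,k(j)}\lesssim\Delta_{n,k(n)} . \]
Hence $\eta(t)$ lies in infinitely many of the discs $B(z_{n,k},C\Delta_{n,k})$ with $(n,k)$ regular. By \eqref{eq:sum}, the set of such points has zero $q$-dimensional Hausdorff measure. Let $R\to\infty$ and $r\downarrow r_0$. Since $\dimH(\R)=1\le d$, we obtain $\dimH(\eta(\{t:\xi_t=0\}))\le d$. This proves case (i).

In case (ii), the set $\{t:\xi_t>0\}$ is covered by countably many intervals on which $\xi$ is bounded away from $0$. By Girsanov's theorem, $\eta$ is on each of them a conformal image of a curve whose law is absolutely continuous with respect to $\SLE_\kappa$. By case (i), these pieces have dimension at most $1+\frac\kappa8=q(1)\le d$.
\end{proof}

\section{Lower bound}\label{sec:lower}

We now complete the proof of Theorem~\ref{thm:curve} with the following statement.

\begin{proposition}\label{prop:lower}
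For each $r\in(0,r_0)$, with positive probability $\dimH(\eta([0,\infty)))\ge q(r)$.
\end{proposition}

Fix such an $r$. Then $0<\zeta<\alpha$ and $\zeta'(r)>0$, so we can choose $\nu\in(0,\frac12)$ with
\[ b\nu<\zeta'(r)\qquad\text{and}\qquad\beta:=\alpha(1-\nu)-\zeta>0 . \]
Throughout, $\epsilon$ ranges over the numbers $2^{-n}$, $n\ge1$.

\subsection{Definition of events and first moments}

We restrict the reverse flow to a region of the form $|Z|\le\Lambda Y^{1-\nu}$. In this region, \eqref{eq:YH} gives
\begin{equation}\label{eq:time}
dt=\tfrac12|Z|^2\,d\log Y\le\tfrac12\Lambda^2\,d(Y^{2-2\nu}).
\end{equation}
The first lemma shows that the restriction costs only a constant factor in \eqref{eq:moment}.

\begin{lemma}\label{lem:confine}
Let $\tau=\inf\{t:Y_t=1\}$. Let $E$ be the event that $\tau<\infty$ and $|Z_t|\vee|O_t|\le\Lambda Y_t^{1-\nu}$ for all $t\le\tau$. For a suitable constant $\Lambda$, we have $\E[H_\tau^q;E]\gtrsim\epsilon^\zeta$.
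\end{lemma}

\begin{proof}
Let $\p^*$ be $\p$ weighted by $M_{t_*}$, for a constant $t_*$ to be chosen. We consider times up to $\tau\wedge t_*$. By Girsanov's theorem, the weighting adds $r\,d\langle K\rangle$ to the drift in \eqref{eq:dK}. So the drift of $K$ under $\p^*$ is at most
\[ \big[-\zeta'(r)+(2+\tfrac\kappa2)S^2\big]\,d\log Y . \]
Put $J=e^KY^{b\nu}$, and choose $p\in(0,1]$ with $b\nu+p\kappa/4\le\zeta'(r)$. By It\^o's formula and the bound $e^K\le1/S$, the drift of $J^p$ is at most
\[ p(2+\tfrac\kappa2)J^pS^2\,d\log Y\le p(2+\tfrac\kappa2)Y^{pb\nu}\,d\log Y=C\,d(Y^{pb\nu}). \]
Thus $J^p+C(1-Y^{pb\nu})$ is a non-negative supermartingale under $\p^*$, with initial value at most $1+C$. By the maximal inequality there is a constant $A$, independent of $\epsilon$ and $t_*$, such that $\p^*[\sup J\le A]\ge\frac12$.

Suppose that $\sup J\le A$, and put $\Gamma=|O|Y^{\nu-1}$. Then $J=\Gamma^b|Z|/|O|$. At times when $|O|\le3|Z|$, which include time $0$, this gives $\Gamma\le(3A)^{1/b}$. At all other times $\xi>2|Z|$, so by \eqref{eq:dO}
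\[ d\log|O|=\frac{\re Z}{\xi}\,d\log Y\le\tfrac12\,d\log Y, \]
and $\Gamma$ is decreasing. Hence $\Gamma\le(3A)^{1/b}$ throughout, and $|Z|Y^{\nu-1}=J\Gamma^{1-b}$ is bounded as well. Let $\Lambda$ be a common bound, and take $t_*=\Lambda^2$. Then \eqref{eq:time} forces $\tau<t_*$, so $\p^*[E]\ge\frac12$. On $E$ we have $e^{K_\tau}\le\Lambda$. Therefore
\[ \E[H_\tau^q;E]=\epsilon^\zeta\,\E^*[e^{-rK_\tau};E]\ge\tfrac12\Lambda^{-r}\epsilon^\zeta. \qedhere \]
\end{proof}

Given $\Lambda'>\Lambda$, we \emph{kill} the reverse flow at the first time $\varrho$ at which $Y=2$ or $|Z|=\Lambda'Y^{1-\nu}$. By \eqref{eq:time}, $\varrho$ is bounded by a constant. For $a\in\{\epsilon,2\epsilon,4\epsilon,\dots,1\}$ put
\[ I(a)=\epsilon^{-\zeta}\,\E\int_0^\varrho H_t^q\,\one_{\{a\le Y_t<2a\}}\,d\ell_t . \]

\begin{lemma}\label{lem:first}
For a suitable constant $\Lambda'$, we have $I(a)\lesssim a^\beta$ and $I(1)\gtrsim1$.
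\end{lemma}

\begin{proof}
Let $\sigma$ be the first zero of $\xi$ at which $Y\ge a$. By \eqref{eq:time}, only times in $[\sigma,\sigma+Ca^{2-2\nu}]$ contribute to $I(a)$. Given $\CF_\sigma$, the expected local time in this interval is a constant times $a^{\alpha(1-\nu)}$. Since $H$ is decreasing, \eqref{eq:moment} gives $I(a)\lesssim a^{\alpha(1-\nu)-\zeta}=a^\beta$.

For the second bound, work on $E$, where $\xi_\tau\le2\Lambda$, and consider the time interval $[\tau,\tau+\frac12]$. On it $Y^2\le3$ and $H\ge H_\tau/3$ by \eqref{eq:YH}, and $\psi(i\epsilon)$ moves by at most $1$. There is a constant $c>0$ such that $\ell$ increases by at least $c$ on this interval with conditional probability at least $2c$; it suffices that $\xi$ reach $0$ in the first half and collect local time $c$ in the next quarter unit of time. There is also a constant $C$ such that $\widehat W$ moves by more than $C$ with conditional probability at most $c$. Take $\Lambda'=\Lambda+C+2$. Then, with conditional probability at least $c$, the flow collects local time $c$ after $\tau$ and before it is killed. Hence $I(1)\gtrsim\epsilon^{-\zeta}\E[H_\tau^q;E]\gtrsim1$.
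\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
For $s\le u$, let $G_{s,u}$ be the event that the reverse flow from $i\epsilon$ driven by $W_{T_u-t}-W_{T_u}$ has not been killed by time $T_u-T_s$. Note that $G_{0,u}\subseteq G_{s,u}$. Define
\[ w_{s,u}=F_{s,u}(i\epsilon),\qquad m_{s,u}=\epsilon^{-\zeta}F_{s,u}^\#(i\epsilon)^q\,\one_{G_{s,u}} . \]
This pair is independent of $\CF_{T_s}$. By the time reversal that gave \eqref{eq:law},
\begin{equation}\label{eq:I}
\int_s^\infty\E[m_{s,u};\ a\le\im w_{s,u}<2a]\,du=I(a).
\end{equation}
Put $x_u=F_u(i\epsilon)$ and $m_u=m_{0,u}\one_{\{\im x_u\ge1\}}$, and consider the random measure
\[ \mu_\epsilon=\int_0^\infty m_u\,\delta_{x_u}\,du . \]
It is carried by the compact set $D=\{x:1\le\im x\le2,\ |x|\le2\Lambda'\}$, and its expected mass is $I(1)\asymp1$.

We bound its energy for the kernel $k_\epsilon(x,x')=|x-x'|^{-q}\wedge\epsilon^{-\beta}$. Let $s<u$, suppose that $m_u>0$, and write $w=w_{s,u}$. Then $x_u=F_s(w)$, and the chain rule gives
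\[ m_u\le m_{s,u}\,F_s^\#(w)^q . \]
If $\im w\ge2\epsilon$, then the disc $B(w,\frac12\im w)$ does not contain $i\epsilon$. By \eqref{eq:koebe} and $\im x_u\ge1$,
\[ |x_u-x_s|\ge\tfrac18\im(w)|F_s'(w)|\ge\tfrac18F_s^\#(w). \]
If $\im w<2\epsilon$, we use only $F_s^\#(w)\le1$. In both cases,
\begin{equation}\label{eq:key}
m_u\,k_\epsilon(x_s,x_u)\le m_{s,u}\big(8^q+\epsilon^{-\beta}\one_{\{\im w_{s,u}<2\epsilon\}}\big).
\end{equation}
The right side does not involve $F_s$, and is independent of $m_s$. Multiply by $m_s$ and integrate over $s<u$. By \eqref{eq:I} and Lemma~\ref{lem:first},
\[
\E\iint k_\epsilon\,d\mu_\epsilon\,d\mu_\epsilon\le2I(1)\Big(8^q\sum_aI(a)+\epsilon^{-\beta}I(\epsilon)\Big)\lesssim1 .
\]

Since $k_\epsilon\gtrsim1$ on $D\times D$, the mass of $\mu_\epsilon$ has a bounded second moment. By the Paley--Zygmund and Markov inequalities there is $c>0$ such that, for each $\epsilon$, with probability at least $c$ the mass is at least $c$ and the energy is at most $1/c$. With probability at least $c$ this occurs for infinitely many $\epsilon$. On that event, pass to a weakly convergent subsequence. The kernels $k_\epsilon$ are continuous and increase to $|x-x'|^{-q}$, so the limit $\mu$ is a non-zero measure with finite $q$-energy.

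It remains to check that $\mu$ is carried by $\eta$. If $m_u>0$, then $T_u$ is bounded by a constant and $x_u\in D$. So \eqref{eq:grid} and \eqref{eq:sum}, for any $r\in(r_0,r_1)$, show that $\epsilon|F_u'(i\epsilon)|\to0$ uniformly over such $u$. By \eqref{eq:koebe}, the distance from $x_u$ to $\eta([0,T_u])\cup\R$ tends to $0$ uniformly. As $\im x_u\ge1$, the support of $\mu$ is contained in $\eta$. The energy criterion \cite[Theorem~4.27]{MP10} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
The variable $\dimH(\eta([0,t]))$ is non-decreasing in $t>0$, and by scaling its law does not depend on $t$. So it is almost surely constant in $t$, and it is deterministic by Blumenthal's zero-one law. By Propositions~\ref{prop:upper} and~\ref{prop:lower}, with $r\uparrow r_0$, its value is $d$.
\end{proof}

\section{General boundary data}\label{sec:data}

By (I1) and Theorem~\ref{thm:curve}(i), every non-trivial flow line has dimension $1+\frac\kappa8$. To pass from the special light cones of (I5) to all others, we prove the following.

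\begin{proposition}\label{prop:universal}
Let $0<\theta\le\pi$ with $\theta<\theta_c$. There is a constant $d^*$, depending only on $\kappa$ and $\theta$, with the following property. For any piecewise constant boundary data with finitely many jumps, any non-empty light cone from a countable set of boundary points has dimension $d^*$ almost surely.
\end{proposition}

The constant comes from a bubble. Take the boundary data \eqref{eq:bubble}, and regard $\R_-$ and $\R_+$ as a $\theta$-line and a $0$-line from $0$, which paths may follow and turn off at rational points. Let $\lc^\circ$ be the part in $\h$ of the resulting light cone from $0$, and let $d^*$ be the essential supremum of $\dimH(\lc^\circ)$. Since $\lc^\circ$ contains flow lines, $d^*\ge1+\frac\kappa8$.

We show that a light cone contains infinitely many copies of $\lc^\circ$, and that it is locally covered by countably many copies together with countably many flow lines. Only countably many paths occur below, so the almost sure statements hold for all of them at once.

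\subsection{Joining paths}

\begin{lemma}\label{lem:join}
The following hold almost surely.
\begin{enumerate}[(i)]
\item Take any arc of a $\phi$-line inside the domain. The $\phi$-line from some rational point merges into this arc. For a given $\phi'$ with $0<|\phi'-\phi|<\pi$, the $\phi'$-line from some rational point crosses it. In both cases the new line can be chosen arbitrarily small up to the meeting.
\item Let $\gamma$ be an angle-varying flow line with angles in $\CA$ that turns at finitely many stopping times. Suppose that at a stopping time it crosses, merges with, or is launched from an admissible path $\gamma'$. Then some admissible path begins as $\gamma'$ and afterwards follows the rest of $\gamma$, apart from finitely many detours of arbitrarily small diameter.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements concern the field on one side of a flow line, near a given point of that line. Condition on the line, continued beyond this point, and map the relevant side to $\h$ with the point going to $0$. By (I3) the boundary data is constant near $0$. By (I1) we may take it to be constant on all of $\R$, and then the field is scale invariant.

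For (i), consider the event that a suitable line meets the boundary without leaving $B(0,s)$. By (I2) and scaling, its probability is bounded below as $s\downarrow0$. The event that it occurs for every $s$ belongs to the germ $\sigma$-field at $0$, and so has probability one.

For (ii), note that two lines with the same angle started from $0$ and from $x\in\R$ merge almost surely. Indeed, given one of them, the other is an $\SLE_\kappa(\underline\rho)$ with total weight $-2$ along it, and therefore hits it. By scaling, they merge inside $B(0,s)$ with probability tending to $1$ as $x\to0$. Let $0$ be the point at which $\gamma$ leaves $\gamma'$, and let $x$ run through points that $\gamma'$ visits at rational times. We obtain an admissible path that turns off $\gamma'$ and merges with $\gamma$ after a small detour. (If $\gamma$ merges with $\gamma'$, just omit the later turns of $\gamma'$.) At its next turn, $\gamma$ is launched from this new path, and we repeat the argument.
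\end{proof}

Now let $x$ be either the tip of an admissible path at a rational time, lying inside the domain, or a rational point for the whole-plane GFF. Write $\lc_x$ for the light cone from $x$.

\begin{lemma}\label{lem:bubbles}
The $0$-line and the $\theta$-line from $x$ form infinitely many bubbles. Given these lines, the parts of $\lc_x$ in the bubbles are conformal images of independent copies of $\lc^\circ$.
\end{lemma}

\begin{proof}
There are infinitely many bubbles by (I2), since $\theta<\theta_c$. By (I3) they carry independent fields with the boundary data \eqref{eq:bubble}. Admissible paths from $x$ stay between the two lines, by (I2). So they enter a bubble through its first point or by turning off one of its sides, and they then follow flow lines of the field in the bubble. Conversely, the lines from $x$ with intermediate angles pass through the first point of every bubble, and the sides are parts of admissible paths. The two light cones in the bubble thus differ only in the dense sets of points at which turning is allowed. They coincide by Lemma~\ref{lem:join}(ii).
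\end{proof}

\subsection{Covering by bubbles}

Let $\CS$ be the set of points $z$ for which there are admissible paths $\gamma_n$, running from rational points $v_n$ to points $z_n$, such that $z_n\to z$ and $\inf_n|v_n-z|>0$.

\begin{lemma}\label{lem:cover}
For the whole-plane GFF, $\dimH(\CS)\le d^*$ almost surely.
\end{lemma}

\begin{proof}
Let $\eta_1'$ and $\eta_2'$ be the curves of (I4) for the angles $0$ and $\theta-\pi$, and let $t_1(u)$ and $t_2(u)$ be the times at which they visit a rational point $u$. Put
\[ \CR_u^i=\eta_i'([t_i(u),\infty)),\qquad\CR_u=\CR_u^1\cap\CR_u^2 . \]
The lines from $u$ with angles $\theta-\pi$, $0$, $\theta$ and $\pi$ do not cross. Away from these four lines, $\CR_u$ is therefore the union of the bubbles between the $0$-line and the $\theta$-line. By (I2), an admissible path that starts in the interior of $\CR_u^i$ never leaves $\CR_u^i$, and $\lc_u\subseteq\CR_u$.

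Let $z\in\CS$, and choose $s>0$ such that $|v_n-z|>3s$ and $|z_n-z|<s/2$ for all large $n$. We first find rational points $u_n$ in the annulus $\{s<|x-z|<2s\}$ with
\begin{equation}\label{eq:catch}
v_n\notin\CR_{u_n}\qquad\text{and}\qquad z_n\in\CR_{u_n}.
\end{equation}
If $\theta<\pi$, take an arc of $\gamma_n$ in the annulus on which the angle is constant. This angle differs from $0$ or from $\theta$ by an amount in $(0,\pi)$. By Lemma~\ref{lem:join}(i), the arc crosses the $0$-line or the $\theta$-line from some rational point $u_n$ in the annulus. Before the crossing, $\gamma_n$ visits the complement of $\CR^1_{u_n}$ or of $\CR^2_{u_n}$, so $v_n\notin\CR_{u_n}$. After the crossing it lies in $\lc_{u_n}$ by Lemma~\ref{lem:join}(ii), so $z_n\in\CR_{u_n}$. If $\theta=\pi$, then $\eta_1'=\eta_2'$, and this curve visits $z_n$ after $v_n$. Any rational point of the annulus that it visits in between will do.

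The times $t_i(u_n)$ are bounded. Pass to a subsequence along which they converge for $i=1,2$. The sets $\CR^i_{u_n}$ and $\CR^i_{u_m}$ agree outside the part of $\eta_i'$ between the times $t_i(u_n)$ and $t_i(u_m)$. By continuity, this part is within distance $s/2$ of $u_m$ when $m$ and $n$ are large, so it contains neither $v_n$ nor $z_n$. Thus a \emph{single} point $u=u_m$ satisfies $v_n\notin\CR_u$ and $z_n\in\CR_u$ for all large $n$.

As $\CR_u$ is closed, $z$ lies on one of the four lines from $u$ or inside a bubble. In the latter case $z_n$ lies in the same bubble for large $n$. Since $\gamma_n$ starts outside $\CR_u$, it must have crossed or merged with the $0$-line or the $\theta$-line from $u$. By Lemma~\ref{lem:join}(ii) we get $z_n\in\lc_u$, and hence $z\in\lc_u$.

So $\CS$ is covered by countably many flow lines and by the parts of the sets $\lc_u$ in their bubbles. By Lemma~\ref{lem:bubbles}, each of these has dimension at most $d^*$.
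\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:universal}]
Let $\lc$ be the light cone. Some admissible path has its tip in $\h$ at a rational time. By Lemma~\ref{lem:bubbles}, $\lc$ contains conformal images of infinitely many independent copies of $\lc^\circ$. Hence $\dimH(\lc)\ge d^*$ almost surely.

For a disc $U$ with rational center and radius and with $\overline U\subseteq\h$, define $\CS_U$ in the same way as $\CS$, but using only paths that stay in $U$. By (I1), $\CS_U$ is determined by $h|_U$ modulo $2\pi\chi$, and Lemma~\ref{lem:cover} implies that $\dimH(\CS_U)\le d^*$ almost surely.

Let $z\in\lc\cap U$. There are admissible paths from $\partial\h$ whose endpoints converge to $z$, and each of them has a final stretch inside $U$ that begins near $\partial U$. By Lemma~\ref{lem:join}(i), a line from a rational point merges into the beginning of this stretch. By Lemma~\ref{lem:join}(ii), that line extends to an admissible path in $U$ whose endpoint is as close as we like to the original one. Hence $z\in\CS_U$. The discs $U$ cover $\h$ and $\dimH(\R)=1$, so $\dimH(\lc)\le d^*$.
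\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\alpha=1+\theta/\theta_c$, so that $\alpha\le4/\kappa$. Direct substitution gives
\[ d(\kappa,\theta)=q(\alpha)=2-\frac\kappa8(2-\alpha)\Big(\frac8\kappa-\alpha\Big). \]
In particular, $d(\kappa,\theta)<2$ if and only if $\theta<\theta_c$.

If $\theta=0$, then $\lc(\theta)$ is a flow line, and its dimension is $1+\frac\kappa8=d(\kappa,0)$.

If $0<\theta<\theta_c$, then by Proposition~\ref{prop:universal} we may compute the dimension for a light cone from (I5). For $\theta<\pi$, the value of $\rho$ in \eqref{eq:rho} lies in the range of Theorem~\ref{thm:curve}(ii) and satisfies $2-\delta=\alpha$. That theorem gives $d^*=q(\alpha)$. For $\theta=\pi$ we have $\kappa\in(2,4)$, and Theorem~\ref{thm:curve}(i) for $\SLE_{16/\kappa}$ gives $d^*=1+\frac2\kappa=d(\kappa,\pi)$.

Finally, let $\theta\ge\theta_c$, and take a rational $\theta_1\in(0,\theta_c)$. The set $\lc(\theta)$ contains the light cone of opening $\theta_1$ from an interior tip of an admissible path. By Lemma~\ref{lem:bubbles} and the previous case, its dimension is at least $d(\kappa,\theta_1)$. This tends to $2$ as $\theta_1\uparrow\theta_c$.
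\end{proof}

\end{document}
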